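\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\6}{\partial}
\newcommand{\cyl}{g_{\rm cyl}}
\newcommand{\rmax}{\operatorname{rmax}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Positive holomorphic sectional curvature\\[2mm]
on compact complex surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
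\end{center}

\begin{abstract}
We show that every Hopf surface and every Kato surface has a finite
unramified covering which carries a Hermitian metric of positive
holomorphic sectional curvature. No covering is needed for quaternionic
Hopf surfaces, or for Kato surfaces other than the Enoki surfaces. These
metrics have positive real bisectional curvature, a property which we
show to be inherited by blow-ups. This classifies, up to finite
coverings, the compact complex surfaces with positive holomorphic
sectional curvature, apart from the hypothetical class VII surfaces
which violate the global spherical shell conjecture.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

A compact K\"ahler manifold with positive holomorphic sectional
curvature is simply connected (Tsukamoto, \cite{Ts}), and in fact
projective and rationally connected (X. Yang, \cite{Ya2}). In dimension
two, Hitchin proved that it is rational, and constructed such metrics on
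all Hirzebruch surfaces (\cite{Hi}). Yau asked whether the existence of
such a metric is preserved by blowing up (\cite{Yau}, Problem 67).

The same questions make sense for Hermitian metrics and the curvature of
the Chern connection. Here positivity still forces the Kodaira dimension
to be $-\infty$ (\cite{Ya1}). For non-K\"ahler surfaces, this leaves
Kodaira's class VII. These surfaces have $b_1=1$, so a Hermitian version
of Tsukamoto's theorem would exclude all of them. The standard metric of
a Hopf surface is a borderline case: its holomorphic sectional curvature
is non-negative, and vanishes along the elliptic fibers (see
\cite{Ya1}). The Hermitian forms of these questions are discussed by
Yang and Zheng in \cite{YZ}, where a stronger condition, positivity of
the real bisectional curvature, is introduced.

We use it in the following form.

\begin{definition}
Let $g$ be a Hermitian metric with Chern curvature $R$. A {\bf
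direction} at a point is a non-zero tensor
$\xi=\sum v_i\otimes\bar v_i$, where the $v_i$ are $(1,0)$-vectors. Put
\[ R_g(\xi):=\sum_{i,j}R(v_i,\bar v_i,v_j,\bar v_j). \]
We say that $g$ has positive real bisectional curvature, or simply that
$g$ is {\bf positive}, if $R_g(\xi)>0$ for all directions $\xi$.
\end{definition}

Taking $\xi=v\otimes\bar v$, we see that a positive metric has positive
holomorphic sectional curvature. For K\"ahler metrics the converse holds
(\cite{YZ}).

A {\bf Kato surface} is a minimal compact complex surface with $b_2>0$
which contains a global spherical shell. According to the global
spherical shell conjecture, every minimal surface of class VII with
$b_2>0$ is a Kato surface. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact complex surface. If its minimal model is of class
VII with $b_2>0$, assume that this minimal model is a Kato surface. Then
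the following conditions are equivalent.
\begin{description}
\item[(i)] Some finite unramified covering of $X$ has a Hermitian metric
of positive holomorphic sectional curvature.
\item[(ii)] Some finite unramified covering of $X$ has a Hermitian metric
of positive real bisectional curvature.
\item[(iii)] Either $X$ is rational, or its minimal model is a Hopf
surface or a Kato surface.
\end{description}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{sec-end}. In many cases the
covering is unnecessary.

\begin{theorem}\label{nocover}
The following surfaces admit positive metrics.
\begin{description}
\item[(i)] Quaternionic Hopf surfaces, that is, compact quotients of
$\C^2\setminus0$ by discrete subgroups of $\R^{>0}\times SU(2)$.
\item[(ii)] Kato surfaces which are not Enoki surfaces, that is, all
Inoue--Hirzebruch surfaces and all intermediate surfaces.
\item[(iii)] Blow-ups of compact surfaces which admit a positive metric.
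\end{description}
\end{theorem}

\begin{proof}
See Proposition \ref{model} for (i), Proposition \ref{kato} for (ii),
and Corollary \ref{blowup} for (iii).
\end{proof}

Thus Tsukamoto's theorem fails for Hermitian surfaces, for both notions
of curvature, and there are minimal counterexamples with every value of
$b_2$. We do not know whether the covering in Theorem \ref{main} is
really needed for the remaining Hopf surfaces and for Enoki surfaces.

The proof starts from the observation that a small left-invariant
perturbation of the standard metric on
$\C^2\setminus 0=\R^{>0}\times SU(2)$ is positive. Along a long cylinder
with this metric one may bend a conformal weight slowly in the concave
direction, which is impossible for the standard metric. This allows us
to use arbitrarily large plurisubharmonic weights near a point, and to
get rid of them further out. The necks play the same role as in the
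Gromov--Lawson construction for scalar curvature (\cite{GL}). The idea of
obtaining a metric on a Kato surface by matching two metrics along the
spherical shell is due to Brunella (\cite{Br}), who used it for locally
conformally K\"ahler metrics. In his setting the two metrics need to agree
only up to a constant factor. Here they must agree exactly, and most of
our work goes into controlling this factor.

We use the following notation. The coordinates on $\C^2$ are $Z=(z,w)$,
the unit ball is $B$, and
\[ t:=\log|Z|^2,\qquad \theta:=\6t,\qquad
   \eta:=\frac{z\,dw-w\,dz}{|Z|^2}. \]
Hermitian forms are evaluated on directions by linearity. The Levi form
of a function $\phi$ is denoted by $L_\phi$. We have
\begin{equation}\label{levi}
|dZ|^2=e^t(|\theta|^2+|\eta|^2),\qquad
L_{\chi(t)}=\chi''|\theta|^2+\chi'|\eta|^2 .
\end{equation}
By $\rmax(x,y)$ we denote a regularized maximum (\cite{De}, I.5.18). It
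is smooth, convex, non-decreasing in each variable, and equal to
$\max(x,y)$ when $|x-y|\geq1$. It therefore preserves plurisubharmonic
(psh) functions. A metric on a closed set means a smooth metric on a
neighbourhood of that set.

\section{Curvature of Hermitian metrics}

\subsection{Local formulas}

For vector fields $u,v$ which are constant in holomorphic coordinates,
\begin{equation}\label{chern}
R(v,\bar v,u,\bar u)=-\6_v\bar\6_v\, g(u,u)+\|\6_v\, g(u,\cdot)\|^2 .
\end{equation}
On a compact set, positivity is an open condition in the $C^2$-topology.
In particular, it is preserved by small deformations of a compact
surface. Also, two metrics which are sufficiently close to a given
positive metric can be joined by a fixed cut-off function, and the
result is positive.

\begin{lemma}\label{basic}
\begin{description}
\item[(i)] $R_{e^{-\phi}g}(\xi)=e^{-\phi}\big(R_g(\xi)+L_\phi(\xi)g(\xi)\big)$.
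\item[(ii)] If $g=e^{-\phi_1}|dz|^2+e^{-\phi_2}|dw|^2$, then
\[ R_g(\xi)=e^{-\phi_1}|dz|^2(\xi)\,L_{\phi_1}(\xi)
           +e^{-\phi_2}|dw|^2(\xi)\,L_{\phi_2}(\xi). \]
In particular, $g$ is positive if $\phi_1,\phi_2$ are strictly psh.
\item[(iii)] Let $K$ be compact and $\psi$ smooth and psh. Assume that
$R_g(\xi)>0$ for all directions over $K$ with $L_\psi(\xi)=0$. Then
$e^{-C\psi}g$ is positive on $K$ for all large $C$.
\item[(iv)] If $v\neq0$ is tangent to a smooth curve on which $g$ induces
a metric of positive Gauss curvature, then $R_g(v\otimes\bar v)>0$.
\end{description}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the formulas for the curvature of a tensor
product and of a direct sum. Part (iii) follows from (i), since the
directions with $g(\xi)=1$ form a compact set. Part (iv) holds because
curvature decreases in holomorphic subbundles.
\end{proof}

Note that on a surface, a non-zero semipositive Hermitian form can vanish
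only on directions of the form $v\otimes\bar v$.

\begin{lemma}\label{formula}
Let $g=f|d\zeta+A\,ds|^2+h|ds|^2$ in holomorphic coordinates
$(\zeta,s)$, with $f=e^{-\phi}$. Put $p=(d\zeta+A\,ds)(u)$ and $d=ds(u)$.
At a point where $h=1$ and $dh=0$, we have
\begin{multline*}
R(v,\bar v,u,\bar u)= f|p|^2L_\phi(v)-|d|^2L_h(v)
 +f|\bar\6_vA|^2\big(f|p|^2-|d|^2\big)\\
 -2\Re\Big(f\bar p\,d\,\big(\6_v\bar\6_vA-\6_v\phi\,\bar\6_vA\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\nabla=\6_v-\6_v\phi$. Then
\[ \6_v\bar\6_v(f|p|^2)=f\big(|\nabla p|^2+|\bar\6_vp|^2
   +2\Re(\bar p\,\nabla\bar\6_vp)-|p|^2L_\phi(v)\big), \]
while $\|\6_vg(u,\cdot)\|^2=f|\nabla p|^2+f^2|p|^2|\bar\6_vA|^2$.
Substitute this and $\bar\6_vp=d\cdot\bar\6_vA$ into \eqref{chern}.
\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{obstruction}
In Theorem \ref{main}, (i) implies (iii).
\end{proposition}

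\begin{proof}
Let $X'\to X$ be a finite covering with a metric of positive holomorphic
sectional curvature. By \cite{Ya1}, $X'$, and hence $X$, has Kodaira
dimension $-\infty$. Thus $X$ is rational, or maps onto a curve of
positive genus, or is of class VII (\cite{BHPV}). A minimal class VII
surface with $b_2=0$ is a Hopf surface or an Inoue surface (Bogomolov's
theorem; see \cite{Te}). It remains to exclude curves of positive genus
and Inoue surfaces. This is the usual Bochner argument.

Let $\alpha$ be a local holomorphic 1-form on $X'$, and $v$ the vector
dual to $\alpha$ at a point where $\alpha\neq0$. The curvature formula
for the dual bundle gives
\[ L_{\log|\alpha|^2}(v)\geq R(v,\bar v,v,\bar v)/|v|^2>0 . \]
Therefore, for $\phi$ smooth and psh, $e^\phi|\alpha|^2$ has no positive
local maximum. In particular, $X'$ has no non-zero holomorphic 1-forms,
which excludes the first case. An Inoue surface is a quotient of
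$\{\operatorname{Im}w>0\}\times\C$ by a group which acts on $w$ by real
affine maps (\cite{In}). In this case $|dw|^2/(\operatorname{Im}w)^2$ is
a non-zero continuous function on $X'$. Since
$-\log\operatorname{Im}w$ is psh, this is again a contradiction.
\end{proof}

\section{A positive metric on $\C^2\setminus0$}

The forms $\theta$ and $\eta$ are invariant under
$\R^{>0}\times SU(2)$. Hence the same is true for the metrics
\[ g_\epsilon:=|\theta+\epsilon\eta|^2+|\eta|^2,\qquad
   0<\epsilon\leq 1/6. \]
We write $\cyl:=g_{1/6}$.

\begin{definition}
A smooth function $\chi(t)$ is {\bf $\epsilon$-admissible} if
\[ \chi'\geq-1+6\epsilon,\qquad \chi''\geq-\epsilon^2/4 . \]
\end{definition}

Constants are admissible. An admissible function can be continued in
either direction to an admissible function which is eventually constant:
one moves the slope to $0$ sufficiently slowly.

\begin{proposition}\label{model}
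If $\chi$ is $\epsilon$-admissible, then $e^{-\chi(t)}g_\epsilon$ is
positive. In particular, $g_\epsilon$ is positive, and it descends to all
quaternionic Hopf surfaces.
\end{proposition}

\begin{proof}
By homogeneity, it is enough to compute the curvature of $g_\epsilon$ at
$Z=(1,0)$. Write $Z=e^\zeta(1,s)$. Then $g_\epsilon$ is as in Lemma
\ref{formula}, with
\[ f=1,\qquad A=\frac{\bar s+\epsilon e^{\zeta-\bar\zeta}}{1+|s|^2},
   \qquad h=\frac1{(1+|s|^2)^2}. \]
At $\zeta=s=0$ we have $\theta=d\zeta$, $\eta=ds$, and
\[ \bar\6A=\bar\eta-\epsilon\bar\theta,\qquad
   \6_v\bar\6_vA=-\epsilon(|\theta(v)|^2+|\eta(v)|^2),\qquad
   L_h=-2|\eta|^2. \]
For a direction $\xi$, put $a=|\theta|^2(\xi)$, $b=|\eta|^2(\xi)$ and
$x=\Re(\bar\theta\eta)(\xi)$. Then $x^2\leq ab$. Lemma \ref{formula}
gives
\begin{align*}
R_{g_\epsilon}(\xi)
&=(b-2\epsilon x+\epsilon^2a)(a-b+2\epsilon x+\epsilon^2b)
  +2\epsilon(x+\epsilon b)(a+b)+2b^2\\
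&=b(a+b)+6\epsilon xb+\epsilon^2(a^2+ab+3b^2-4x^2)
  +2\epsilon^3x(a-b)+\epsilon^4ab .
\end{align*}
We have $2|x|\leq a+b$ and $a^2+ab+3b^2-4x^2\geq(a+b)^2-5b(a+b)$.
Therefore
\begin{align*}
R_{g_\epsilon}(\xi)
&\geq(1-3\epsilon-5\epsilon^2)\,b(a+b)+(\epsilon^2-\epsilon^3)(a+b)^2\\
&\geq(1-4\epsilon)\,b(a+b)+\tfrac12\epsilon^2(a+b)^2 .
\end{align*}
On the other hand, $g_\epsilon(\xi)\leq(1+2\epsilon)(a+b)$ and
$(1-6\epsilon)(1+2\epsilon)\leq1-4\epsilon$. By \eqref{levi},
\[ L_{\chi(t)}(\xi)\,g_\epsilon(\xi)\geq
   -(1-4\epsilon)\,b(a+b)-\tfrac13\epsilon^2(a+b)^2 . \]
It remains to apply Lemma \ref{basic} (i).
\end{proof}

\section{Necks and blow-ups}

\subsection{Cylindrical ends}

In this Subsection we attach cylinders to a positive metric, first on
the outside and then on the inside. All cut-off functions depend only on
$t$. Therefore, the constructions preserve invariance under any subgroup
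of $SU(2)$.

\begin{lemma}\label{outward}
Let $g$ be a positive metric near $\6B$, and $0<\epsilon\leq1/6$. Then
there is a positive metric on $\{t\geq0\}$ which equals $g$ near $\6B$
and is a constant multiple of $g_\epsilon$ for large $t$.
\end{lemma}

\begin{proof}
Take any metric $g'$ which equals $g$ near $t=0$ and $g_\epsilon$ for
$t\geq1$. It is positive on $\{0\leq t\leq\delta\}$ for some
$\delta\in(0,1)$. Let $\kappa(t)$ vanish for $t\leq\delta$, with
$\kappa',\kappa''>0$ for $t>\delta$. By Lemma \ref{basic} (iii),
$e^{-C\kappa}g'$ is positive on $\{0\leq t\leq2\}$ for large $C$.
Continue $C\kappa$ beyond $t=2$ as an admissible function which is
eventually constant, and apply Proposition \ref{model}.
\end{proof}

\begin{lemma}\label{inward}
For each $\gamma\in(0,1)$ there are $\epsilon\in(0,1/6]$ and
$c,T_0,\delta>0$ with the following property. Let $g$ be a positive
metric on $\{-3\leq t\leq0\}$ whose $C^2$-distance from $|dZ|^2$ is less
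than $\delta$. Then there is a positive metric on
$\{-\infty<t\leq0\}$ which equals $e^{-\gamma t}g$ near $t=0$ and
$cg_\epsilon$ for $t\leq-T_0$.
\end{lemma}

\begin{proof}
Choose a convex function $\kappa$ on $[-3,0]$ with $\kappa=\gamma t$ near
$0$, $\kappa'\geq\gamma/2$ everywhere, and $\kappa''>0$ on $[-2,-1]$.
Then $e^{-\kappa}g$ is positive. For $\epsilon\leq\gamma/12$, the
function $\kappa-t$ is admissible, so $e^{t-\kappa}g_\epsilon$ is also
positive.

On $\{-2\leq t\leq-1\}$ the metric $e^{-\kappa}|dZ|^2$ is positive. If
$\delta$ and $\epsilon$ are small, both $e^{-\kappa}g$ and
$e^{t-\kappa}g_\epsilon$ are close to it, and we pass from one to the
other by a cut-off function. Finally, continue $\kappa-t$ to the left as
an admissible function which is eventually constant.
\end{proof}

\begin{lemma}\label{long}
Fix $\epsilon$. If $T$ is sufficiently large and
$0\leq\log(c_1/c_2)\leq2T$, then there is a positive metric on
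$\{0\leq t\leq T\}$ which equals $c_1g_\epsilon$ near $t=0$ and
$c_2g_\epsilon$ near $t=T$.
\end{lemma}

\begin{proof}
Let $\rho$ be non-decreasing, equal to $0$ near $0$ and to $1$ near $1$.
The function $\chi=\log(c_1/c_2)\,\rho(t/T)$ has $\chi'\geq0$ and
$\chi''=O(1/T)$, so it is admissible. Take $c_1e^{-\chi}g_\epsilon$.
\end{proof}

\subsection{Blow-ups}

\begin{proposition}\label{insert}
Let $g$ be a positive metric near $0\in\C^2$, with $g=|dZ|^2$ at $0$, and
let $g'$ be a positive metric near $\6B$. Then for some $r,c>0$ there is
a positive metric outside $rB$ which equals $g$ outside a prescribed
neighbourhood of $0$, and equals $c\,(Z/r)^*g'$ near $r\,\6B$. The same
$r$ and $c$ work for all $SU(2)$-translates of $g'$. If $g$ and $g'$ are
invariant under a subgroup of $SU(2)$, so is the new metric.
\end{proposition}

\begin{proof}
Let $\rho$ be a radial cut-off function with small support, equal to $1$
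near $0$. For small $\gamma>0$, the metric $e^{-\gamma\rho t}g$ is
positive outside $0$. On a sufficiently small spherical shell, $g$
becomes $C^2$-close to $|dZ|^2$ after rescaling. Lemma \ref{inward}
replaces the metric inside this shell by one which is a multiple of
$g_\epsilon$ near $0$. Lemma \ref{outward}, with the same $\epsilon$,
continues $g'$ to a multiple of $g_\epsilon$. Since $g_\epsilon$ is
invariant under dilations and under $SU(2)$, the two pieces match after a
dilation and multiplication by a constant.
\end{proof}

We shall also need to resolve the singularity $A_{m-1}=\C^2/\mu_m$, where
$\mu_m\subset SU(2)$ is cyclic of order $m$. A positive orbifold metric
at such a point means an invariant positive metric near $0\in\C^2$.

\begin{corollary}\label{blowup}
Let $p$ be a smooth point or an $A_{m-1}$-point of a surface with a
positive (orbifold) metric $g$. Then the blow-up, respectively the
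minimal resolution, at $p$ has a positive metric which equals $g$ outside
the preimage of a prescribed neighbourhood of $p$.
\end{corollary}

\begin{proof}
Choose coordinates which are orthonormal at $p$ and diagonalize $\mu_m$.
By Proposition \ref{insert}, it suffices to find a positive metric on the
blow-up of $\bar B$, respectively on the resolution of $\bar B/\mu_m$.

Take a metric which is a product of Fubini--Study metrics in the toric
coordinates near each torus-fixed point, and which induces the round
metric on every exceptional curve. It exists by a partition of unity. Put
$\psi=|Z|^2$ in the first case, and $\psi=|zw|^2+|z^m|^2+|w^m|^2$ in the
second. Away from the torus-fixed points, $L_\psi$ vanishes only on
directions tangent to the exceptional curves. Now apply Lemma \ref{basic}
(ii), (iv) and (iii).
\end{proof}

\begin{remark}\label{capped}
Combining this with Lemma \ref{outward} and rescaling, we obtain positive
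metrics on $\bar B$ and on its blow-up at $0$ which are equal to $\cyl$
near $\6B$. We fix these two metrics and call them {\bf standard}.
\end{remark}

\section{Removing an ellipsoid}

In Proposition \ref{insert} we had no control of the constants. We now
show that the metric can be prescribed exactly on the boundary of any
small ellipsoid whose eccentricity is polynomially bounded.

\begin{proposition}\label{ellipsoid}
Let $g$ be a positive metric on a neighbourhood $U$ of $0\in\C^2$, and
$M\geq1$. Then there is $\alpha_0>0$ with the following property. Let
$A\in GL(2,\C)$ and $\lambda\in\R$ satisfy
\[ \alpha:=\|A\|\leq\alpha_0,\qquad \|A^{-1}\|\leq\alpha^{-M},\qquad
   \alpha^{1/4}\leq\lambda\leq1 . \]
Then $U\setminus A(B)$ has a positive metric which equals $g$ outside a
compact subset of $U$, and equals $\lambda A_*\cyl$ near $A(\6B)$.
\end{proposition}

\begin{proof}
Put $T=-\log\alpha$. Below, $O(1)$ is independent of $A$ and $\lambda$.
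We shall use only the inequalities
\begin{equation}\label{lambda}
-T/4-O(1)\leq\log\lambda\leq O(1).
\end{equation}
Therefore, after increasing $M$ by $1$, we are free to make fixed linear
changes of coordinates and to multiply $g$ by fixed constants. In
particular, we may assume that $g=|dZ|^2$ at $0$.

Write $A=U_1\diag(\alpha_1,\alpha_2)U_2$, with $U_i\in SU(2)$ and
$\alpha=|\alpha_1|\geq|\alpha_2|$. The factor $U_2$ preserves $B$ and
$\cyl$, and can be dropped. The metric
\[ h=e^{-|Z|^2-t}\big(|dz|^2+e^{-2Mt-2}|dw|^2\big) \]
is positive by Lemma \ref{basic} (ii). Applying Proposition \ref{insert}
to $g'=(U_1)_*h$, we reduce to the following problem. Given
$A=\diag(\alpha_1,\alpha_2)$, find a positive metric on
$\bar B\setminus A(B)$ which equals $h$ near $\6B$ and $\lambda A_*\cyl$
near $A(\6B)$.

Let $\Lambda=\alpha/|\alpha_2|$, so that $0\leq\log\Lambda\leq(M-1)T$.
Put $Z'=\alpha A^{-1}Z$ and $t'=\log|Z'|^2$. Then
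\[ |dZ'|^2=|dz|^2+\Lambda^2|dw|^2,\qquad t\leq t'\leq t+2\log\Lambda,
   \qquad A(\6B)=\{t'=-2T\}. \]
Let $\gamma=1/(4M)$ and $K=2\gamma\log\Lambda+2$. Notice that
\begin{equation}\label{K}
T/2-2\leq(1-\gamma)T-K\leq T .
\end{equation}
Consider the metric
\begin{gather*}
h_A=e^{-|Z|^2-\phi}\big(|dz|^2+e^{-\psi}|dw|^2\big),\\
\phi=\rmax(t,\ \gamma t'-K),\qquad \psi=\rmax(2Mt+2,\ -2\log\Lambda).
\end{gather*}
It is positive outside $0$ by Lemma \ref{basic} (ii), and equals $h$ near
$t=0$.

On the shell $\{-T-3\leq t'\leq-T\}$ we have
\[ \gamma t'-K-t\geq(1-\gamma)T-K,\qquad
   -2\log\Lambda-(2Mt+2)\geq2T-2 . \]
Hence, for large $T$, both maxima are given there by their second
arguments, and $h_A=e^{K-\gamma t'}e^{-|Z|^2}|dZ'|^2$. In the coordinates
$Z''=e^{T/2}Z'$ this reads
\[ h_A=e^{K-(1-\gamma)T}\cdot|Z''|^{-2\gamma}\cdot e^{-|Z|^2}|dZ''|^2 . \]
The last factor is a positive metric. It tends to $|dZ''|^2$ as
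$T\to\infty$, because $|Z|^2$ is a Hermitian form bounded by
$e^{-T}|Z''|^2$.

From now on, $g_\epsilon$ and $\cyl$ are written in the coordinates $Z'$.
By Lemma \ref{inward}, we can continue $h_A$ inwards so that it equals
$c_2g_\epsilon$ for $t'\leq-T-O(1)$, where
\[ \log c_2=K-(1-\gamma)T+O(1). \]
In these coordinates, $A_*\cyl=\cyl$. By Lemma \ref{outward}, we can
continue $\lambda\cyl$ outwards from $t'=-2T$ so that it equals
$c_1g_\epsilon$ for $t'\geq-2T+O(1)$, where $\log c_1=\log\lambda+O(1)$.
The remaining interval has length $T-O(1)$. By \eqref{lambda} and
\eqref{K},
\[ T/4-O(1)\leq\log(c_1/c_2)\leq T+O(1). \]
For large $T$, Lemma \ref{long} joins the two pieces.
\end{proof}

\section{Surfaces with a global spherical shell}

\subsection{Hopf surfaces}

\begin{proposition}\label{hopf}
Every Hopf surface has a finite unramified covering with a positive
metric.
\end{proposition}

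\begin{proof}
By \cite{Ko}, a Hopf surface is finitely covered by
$(\C^2\setminus0)/\langle F\rangle$, where
\[ F(z,w)=(\alpha_1z,\ \alpha_2w+cz^m),\qquad
   0<|\alpha_2|\leq|\alpha_1|<1,\quad c(\alpha_2-\alpha_1^m)=0 . \]
Suppose that $c=0$. For large $k$, Proposition \ref{ellipsoid} applies to
the standard metric on $B$, with $A=F^k$, $\lambda=1$ and
$M=\log|\alpha_2|/\log|\alpha_1|$. The resulting metric on
$\bar B\setminus F^k(B)$ descends to
$(\C^2\setminus0)/\langle F^k\rangle$.

If $c\neq0$, rescaling $w$ makes $c$ arbitrarily small without changing
the surface. Its $k$-fold covering is then a small deformation of the
surface just considered.
\end{proof}

\subsection{Kato surfaces}\label{sec-kato}

We recall the description of Kato surfaces from \cite{Ka}, \cite{Dl}. Let
$\pi:\;\hat B\to B$ be the composition of blow-ups at points
$O_0=0,O_1,\dots,O_{n-1}$, where $O_i$ lies on the exceptional curve
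$C_i$ of the previous blow-up. Let $\sigma:\;\bar B\to\hat B$ be a
holomorphic embedding with $O_n:=\sigma(0)\in C_n$. Gluing the two
boundary components of $\hat B\setminus\sigma(B)$ by $\sigma\circ\pi$
gives a Kato surface $X$ with $b_2=n$, and all Kato surfaces arise in this
way. We need the following facts.

\begin{description}
\item[(K1)] The surface depends only on $\pi$ and the germ of $\sigma$. One
may replace $B$ by any small ellipsoid $P$ centered at $0$ such that
$\sigma(\bar P)\subset\pi^{-1}(P)$. Repeating the blow-ups by means of
$\sigma$ gives a periodic sequence $O_i\in C_i$, $i\geq1$. Any $O_i$ can
serve as the initial point. Taking $k$ periods gives the cyclic covering
of $X$ of degree $k$. Its germ is $F^k$, where $F=\pi\circ\sigma$.
\item[(K2)] If $O_{i+1}$ never lies on the strict transform of $C_i$, then
$X$ is called an {\bf Enoki surface}. (This includes the parabolic Inoue
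surfaces.) In suitable coordinates,
\[ F(z,w)=(\tau z,\ z^nw+Q(z)),\qquad 0<|\tau|<1, \]
where $Q$ is a polynomial of degree at most $n$ with $Q(0)=0$
(\cite{En}, \cite{DK}).
\item[(K3)] For $n=1$, the only other Kato surface is the half Inoue
surface, with $F(z,w)=(w,zw)$ (\cite{Dl}, \cite{Na}).
\end{description}

\begin{proposition}\label{kato}
A Kato surface which is not an Enoki surface has a positive metric.
\end{proposition}

\begin{proof}
Suppose first that $n\geq2$. By (K1), we may assume that $O_2$ lies on
the strict transform of $C_1$. Choose coordinates $(z_i,w_i)$ at $O_i$,
$0\leq i\leq n$, such that for $i<n$ the point $O_{i+1}$ is the direction
$w_i=0$, and $(z_{i+1},w_{i+1})$ is a linear transform of
$(z_i,w_i/z_i)$. We may take $(z_1,w_1)=(w_0/z_0,z_0)$. We choose the last
linear transform so that $\sigma$ is tangent to the identity.

Let $\beta=1/(4n)$, and let $r$ be small. Consider the ellipsoids
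\[ P_i=\{|z_i/a_i|^2+|w_i/b_i|^2<1\}, \]
where $a_0=b_0=a_n=b_n=r$, and
\[ (a_1,b_1)=(r^{1/2},r^{1+\beta}),\qquad
   a_i=b_i=r^{1/2+i\beta}\quad(2\leq i<n). \]
Identify $P_i$ with $B$ by the diagonal map. For $i<n$, give the blow-up
$\hat P_i$ of $P_i$ the standard metric of Remark \ref{capped}. Near
$O_{i+1}$, this metric is independent of $r$ in the coordinates
\begin{equation}\label{normalized}
\Big(\frac{z_i}{a_i},\ \frac{a_i}{b_i}\cdot\frac{w_i}{z_i}\Big).
\end{equation}
In these coordinates the identification $B\to P_{i+1}$ is a linear map
$A_i$. For $i=0$ its singular values are $r^\beta$ and $r^{1/2}$. For
$i\geq1$, they are comparable to $a_{i+1}/a_i$ and $a_{i+1}a_i/b_i$. In
all cases,
\[ \|A_i\|=O(r^\beta),\qquad \|A_i^{-1}\|=O(r^{-1}). \]
So for small $r$, Proposition \ref{ellipsoid} applies, with $M=2/\beta$
and $\lambda=1$. It gives positive metrics on
$\hat P_i\setminus P_{i+1}$ which equal $\cyl$ near both boundary
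components, in the respective identifications with $B$. Together they
form a positive metric on $\pi^{-1}(\bar P_0)\setminus P_n$. Extend it to
$P_n\setminus O_n$ by $\cyl$.

On a collar of $\6P_0$ of fixed relative width, we now have two metrics,
$\cyl$ and $\sigma^*\cyl$. Since $\sigma$ is tangent to the identity,
after rescaling they differ by $O(r)$ in the $C^2$-norm. Joining them by
a cut-off function, we obtain a positive metric on $X$.

If $n=1$, then by (K3) we may assume that $\sigma$ is the identity in the
coordinates $(z_0,w_0)$ and $(z_1,w_1)=(w_0/z_0,z_0)$. Take
$(a_i,b_i)=(r^2,r^3)$ for $i=0,1$. In the coordinates \eqref{normalized},
both singular values of $A_0$ are equal to $r$, and one application of
Proposition \ref{ellipsoid} finishes the proof.
\end{proof}

\section{Enoki surfaces}

The proof of Proposition \ref{kato} loses a factor $r^\beta$ at each
blow-up, and recovers these losses at the point where two exceptional
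curves meet. An Enoki surface has no such point. Its $k$-fold covering
gains the factor $|\tau|^k$, but involves $m=nk$ blow-ups. We therefore
have to perform $m$ blow-ups with a loss which is subexponential in $m$.

\begin{proposition}\label{enoki}
The cyclic covering of degree $k$ of an Enoki surface has a positive
metric for all large $k$.
\end{proposition}

Let $Y_m\to\C^2$ be the composition of $m$ blow-ups over $0$, with
centers on the successive strict transforms of $\{w=0\}$. On $Y_m$ we
have the chart $(z,w')$, where $w'=w/z^m$. We use the following lemma.

\begin{lemma}\label{chain}
There are a constant $C$ and a positive metric $g_\infty$ on a
neighbourhood $U$ of $0\in\C^2$ with the following property. For every
$\beta>0$ there is $\rho>0$ such that, for all large $m$, the part of
$Y_m$ over $\{|Z|\leq\rho e^{\beta m}\}$ has a positive metric which
\begin{description}
\item[(i)] equals $\cyl$ near the boundary;
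\item[(ii)] equals $\mu g_\infty$ on $U$, in the coordinates
$(mz,c_mw')$, for some $c_m>0$ and $1\leq\mu\leq e^{C\beta m}$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{enoki}]
Rescaling $w$ makes the polynomial $Q$ of (K2) arbitrarily small. Since
positivity is preserved by small deformations, we may assume that $Q=0$.
The $k$-fold covering is then given by $Y_m$, $m=nk$, and the embedding
\[ \sigma:\;(z,w)\longmapsto(z,w')=(\tau^kz,\ cw). \]
Rescaling $z$, we can give $c$ any non-zero value.

Identify $\{|Z|<\rho e^{\beta m}\}$ with $B$ by a dilation. We choose $c$
so that, in the coordinates $(mz,c_mw')$, the map $\sigma$ is the scalar
matrix $A=m\rho e^{\beta m}\tau^k$. Fix $\beta$ with
$(1+4C)\beta<-\frac1n\log|\tau|$. Then $\|A\|\to0$ as $k\to\infty$, and
$\|A\|^{1/4}\leq\mu^{-1}\leq1$ for large $k$. Apply Proposition
\ref{ellipsoid} to $g_\infty$, with $M=1$ and $\lambda=\mu^{-1}$. After
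multiplication by $\mu$, the metric near the inner boundary is
$\sigma_*\cyl$. Therefore it descends to the covering.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Write $w=y^m$, and let $Y$ be the blow-up of the $(z,y)$-plane at $0$.
Denote by $E$ the exceptional curve, by $H$ the strict transform of
$\{y=0\}$, and by $q\in E$ the direction $z=0$. The group $\mu_m$ acts on
$Y$ by rotating $y$. The quotient $Y/\mu_m$ has a single singular point,
of type $A_{m-1}$, at the image of $q$. Its minimal resolution is $Y_m$.
We shall take a fixed metric on $Y$, and smooth the cone singularity
which it acquires along $H$ in the quotient.

\medskip

{\bf Step 1: a metric on $Y$.} Choose a smooth function $u$ on $\C^*$
with $u=-\log|z|^2$ for $|z|\leq1/3$ and $u=0$ for $|z|\geq2/3$. Put
$s=\log|y|^2+u(z)$. For a positive function $f(s)$, let
\[ G_f=f(s)|\6s|^2+|dz|^2 . \]
Let $f_1=e^s/(1+e^s)$. Then $G_{f_1}$ is a smooth metric near $H$. It
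induces metrics of positive curvature on the fibers of $z$, and for
$|z|\geq2/3$ it equals
\[ G^0=\frac{|dy|^2}{1+|y|^2}+|dz|^2 . \]
Let $K\subset Y$ be the compact set $\{|z|\leq1,\ |y|\leq1\}$. On $E$,
the metric $G_{f_1}$ restricts to $|dx|^2/(1+|x|^2)$, where $x=y/z$. Keep
it on a small disc around $x=0$, and extend it to a rotation-invariant
metric of positive curvature on $E$ which is a multiple of the round
metric near $q$. For example, take $e^{-\nu}|dx|^2$ with
\[ \nu=\rmax\big(\log(1+|x|^2),\ 2\log(1+|x|^2)-2\big). \]
By a partition of unity, there is a metric $G$ on $Y$, invariant under
rotations of $y$, which induces this metric on $E$, is positive near $q$,
equals $G^0$ outside $K$, and equals $G_{f_1}$ on a neighbourhood
$\{s\leq s_0\}$ of $H$, with $s_0<0$.

By Lemma \ref{basic} (iv), $R_G(\xi)>0$ for all directions over $E\cup H$
with $|dz|^2(\xi)=0$. By compactness, the same holds over
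$K\cap\{|y|\leq\delta\}$ for some $\delta>0$. Let $\kappa(y)\geq0$ be a
smooth radial subharmonic function of logarithmic growth, which vanishes
for $|y|\leq\delta/2$ and is strictly subharmonic for $|y|\geq\delta$.
Decrease $s_0$ so that $\kappa=0$ on $\{s\leq s_0\}$. Put
\[ \phi=C_0\big(\log(1+|z|^2)+\kappa(y)\big). \]
By Lemma \ref{basic} (iii), $e^{-\phi}G$ is positive on $K$ for all large
$C_0$.

\medskip

{\bf Step 2: smoothing along $H$.} Let $a=f_1(s_0)/2$. For large $m$,
choose a smooth decreasing function $V$ on $[0,1]$ such that
\[ V(f)=m(1-f/a)\ \ (f\leq a/2),\qquad V(f)=1-f\ \ (f\geq a),\qquad
   1-f\leq V\leq|V'| . \]
One obtains it by rounding the corner of the maximum of these two linear
functions. Let $f_m$ be the solution of $df/ds=fV(f)$ which equals $f_1$
for $s\geq s_0$. Where $f_m\leq a/2$, we have
\begin{equation}\label{tip}
f_m=\frac{a\,c_m^2e^{ms}}{1+c_m^2e^{ms}}
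\end{equation}
for some $c_m>0$. Since $f_m\leq f_1$, this formula holds for $s\leq s_1$,
with $s_1$ independent of $m$. It follows that
\begin{equation}\label{cm}
1\leq c_m^2\leq e^{-ms_1}.
\end{equation}
We have $e^{ms}=e^{mu}|w|^2$, which equals $|w'|^2$ for $|z|\leq1/3$. By
\eqref{tip}, $G_{f_m}$ descends to a smooth metric near the image of $H$
in $Y/\mu_m$. Let $G_m$ be the orbifold metric on $Y/\mu_m$ obtained from
$G$ by replacing $f_1$ with $f_m$ on $\{s\leq s_0\}$.

We claim that $C_0$ can be chosen independently of $m$ so that
$e^{-\phi}G_m$ is positive on $K/\mu_m$. Apply Lemma \ref{formula} in the
coordinates $(\log y,z)$, with $A=\6u/\6z$ and $h=1$. The function
$\omega=\6^2u/\6z\6\bar z$ has compact support in $\C^*$, and
\[ \bar\6A=\omega\,d\bar z,\qquad \6(-\log f_m)=-V\6s,\qquad
   L_{-\log f_m}=|V'|Vf_m|\6s|^2-V\omega|dz|^2 . \]
Put $P=f_m|\6s|^2(\xi)$ and $D=|dz|^2(\xi)$. Using $f_m\leq1$,
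$V\leq|V'|$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
R_{G_{f_m}}(\xi)&\geq V^2P^2-C_1VPD-C_1D(P+D)\\
 &\geq\tfrac12V^2P^2-C_2D(P+D),
\end{align*}
where $C_1,C_2$ depend only on $u$. By continuity, this inequality also
holds on the images of $H$ and $E$. On $K$ we have
$L_\phi(\xi)\geq C_0D/4$. So the claim holds as soon as $C_0>4C_2$. We fix
such a $C_0$.

\medskip

{\bf Step 3: the outer boundary.} Let
$\phi_1=\phi+\log(|z|^2+m^{-2})$. The metric $e^{-\phi_1}G_m$ is also
positive on $K/\mu_m$. Outside this set it equals
\[ e^{-\phi_1}|dz|^2+e^{-\phi_2}|dw|^2,\qquad \phi_2=\phi_1+\nu_m,\qquad
   \nu_m=\log\frac{m^2|w|^2}{f_m(\frac1m\log|w|^2)} . \]
The function $\nu_m(w)$ is radial, smooth by \eqref{tip}, and subharmonic
because $V$ is decreasing. By \eqref{cm}, $\nu_m\geq\nu_m(0)\geq ms_1$.
Also, $\nu_m\leq\log(2m^2|w|^2)$ for $|w|\geq1$. Thus $\phi_1,\phi_2$ are
smooth psh functions on all of $\C^2$. Put $r=e^{\beta m}$. There is
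$C>2$, independent of $\beta$ and $m$, such that for large $m$
\[ -Cm\leq\phi_j\leq C\log r\qquad\text{on }\{|Z|\leq2r\}. \]
Fix $N$ with $2N\beta>C(1+\beta)$, and put
\[ \psi_j=\rmax\big(\phi_j,\ N\log|Z/r|^2+C\log r+2\big)+|Z/r|^2 . \]
These functions are strictly psh. For large $m$, the maximum is given by
its first argument on $\{|Z|\leq2\}$, and by its second argument near
$|Z|=r$. Consider the metric which equals $e^{-\phi_1-|Z/r|^2}G_m$ on
$K/\mu_m$, and $e^{-\psi_1}|dz|^2+e^{-\psi_2}|dw|^2$ outside. It is
positive. Near $|Z|=r$ it equals $r^{2-C}$ times a metric which, in the
coordinates $Z/r$, depends only on $N$.

Apply Lemma \ref{outward} with $\epsilon=1/6$, and multiply the whole
metric by $\mu=c\,r^{C-2}$, for a suitable $c$ depending only on $N$. We
obtain (i), with $\rho$ depending only on $N$. For large $m$ we have
$1\leq\mu\leq r^C$.

\medskip

{\bf Step 4: the chart at $z=w'=0$.} Let $(z'',w'')=(mz,c_mw')$. By
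\eqref{tip}, on the unit polydisc in these coordinates our metric is
$\mu e^{-\phi-|Z/r|^2}g_\infty$, where
\[ g_\infty=\frac1{1+|z''|^2}
   \Big(|dz''|^2+\frac{a\,|dw''|^2}{1+|w''|^2}\Big). \]
This metric is positive by Lemma \ref{basic} (ii). The function
$\phi+|Z/r|^2$ tends to $0$ in $C^2$ on the polydisc as $m\to\infty$.
Cutting it off, we obtain (ii) on the polydisc $U$ of radius $1/2$.

Finally, resolve the singular point by Corollary \ref{blowup}, changing
the metric only in a neighbourhood which is disjoint from $U$ and from
the boundary.
\end{proof}

\section{The classification}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition
\ref{obstruction}. Assume (iii).

A rational surface is obtained by blow-ups from $\C P^2$ or a Hirzebruch
surface. These carry K\"ahler metrics of positive holomorphic sectional
curvature (\cite{Hi}), and such metrics are positive. By Corollary
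\ref{blowup}, every rational surface has a positive Hermitian metric.

Suppose now that the minimal model $X_0$ of $X$ is a Hopf surface or a
Kato surface. By Propositions \ref{hopf}, \ref{kato} and \ref{enoki},
there is a finite unramified covering $X_0'\to X_0$ with a positive
metric. The induced covering $X\times_{X_0}X_0'$ of $X$ is obtained from
$X_0'$ by finitely many blow-ups. It has a positive metric by Corollary
\ref{blowup}. This proves (ii).
\end{proof}

\end{document}
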